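\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\keywords{Profinite groups, Automorphisms, Centralizers, Lie algebras}
\subjclass[2020]{20E18, 20D45, 20F40, 17B50}

\title[Automorphisms that force local nilpotency]{Groups of coprime automorphisms\\ that force local nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $A$ act coprimely on a profinite group $G$ so that $C_G(a)$ is locally nilpotent for all $1\ne a\in A$. Acciarri and Shumyatsky proved that $G$ is locally nilpotent if $A$ is elementary abelian of order $q^3$. We determine exactly which groups $A$ force this conclusion among the supersoluble groups, the soluble groups of even order, and the groups containing a four-group. In particular, every nonabelian finite simple group except $\Alt(5)$ does so. For finite $G$ we determine all such groups $A$.
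\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $A$ acts on a finite group $G$ coprimely, that is, $(|A|,|G|)=1$. Write $A^\#=A\setminus\{1\}$. When $A$ is large enough, properties shared by the centralizers $C_G(a)$, $a\in A^\#$, tend to pass to $G$. A basic instance is due to Ward \cite{ward}.

\begin{theorem}\label{ward}
If an elementary abelian group $A$ of rank at least three acts coprimely on a finite group $G$ and all $C_G(a)$, $a\in A^\#$, are nilpotent, then $G$ is nilpotent.
\end{theorem}

Shumyatsky \cite{shu} bounded the class of $G$ in terms of $|A|$ and the classes of the centralizers. Such bounds were later obtained for groups $A$ of prime exponent $q$ and order at least $q^3$ \cite{ms}, for supersoluble non-metacyclic Frobenius groups, and for non-metacyclic $q$-groups with $q>3$ \cite{cm,mc}. Theorem \ref{ward} also holds for Frobenius groups with noncyclic abelian kernel \cite{double}.

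An action on a profinite group is coprime if it is continuous and all finite continuous quotients have order prime to $|A|$. Let us say that $A$ \emph{forces local nilpotency} if a profinite group $G$ is locally nilpotent whenever $A$ acts on it coprimely with $C_G(a)$ locally nilpotent for all $a\in A^\#$. This property does not follow from the finite results by an inverse limit argument. Acciarri and Shumyatsky \cite{as} proved the following.

\begin{theorem}\label{old}
Every elementary abelian group of rank at least three forces local nilpotency.
\end{theorem}

Variations for elementary abelian $A$ appear in \cite{asi1,asi2}. Groups of rank two and cyclic groups are treated in \cite{ass} and \cite{mash}, under the stronger assumption that the fixed points are Engel elements of $G$ itself. To our knowledge, no group without an elementary abelian subgroup of rank three was known to force local nilpotency. Our aim is to find out which groups do.

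Only the subgroup $\Omega(A)$ generated by the elements of prime order matters. Call a module \emph{fixed-point-free} if it is nonzero and no nontrivial group element fixes a nonzero vector. By a \emph{Frobenius complement} we mean a finite group, possibly trivial, with a fixed-point-free complex module. We say that $A$ is of \emph{Frobenius type} if $\Omega(A)$ has a nonzero complex module $U$ such that
\begin{itemize}
\item every element of prime order acts on $U$ either trivially or without nonzero fixed vectors, and
\item the kernel of $U$ is a Frobenius complement.
\end{itemize}
For example, this holds if $\Omega(A)$ has a normal Frobenius complement with cyclic quotient, and in particular if $A$ is metacyclic. We call $A$ \emph{exceptional} if it is of Frobenius type or $\Omega(A)$ is one of $\Alt(4)$, $\Sym(4)$, $\Alt(5)$. An exceptional group never forces local nilpotency, even on $\{2,3\}'$-groups (Proposition \ref{examples}). Our main result goes in the other direction.

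\begin{theorem}\label{main}
Let $A$ be a finite group which is not exceptional and has a noncyclic abelian subgroup. Let $A$ act coprimely on a profinite group $G$ with $C_G(a)$ locally nilpotent for all $a\in A^\#$. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $A$ has even order;
\item[(b)] $\Omega(A)$ has a minimal normal subgroup whose order is not the square of a prime;
\item[(c)] $G$ is a $\{2,3\}'$-group.
\end{enumerate}
Then $G$ is locally nilpotent.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $A$ be supersoluble, or soluble of even order, or a group containing a four-group. Then $A$ forces local nilpotency if and only if it is not exceptional.
\item A finite $q$-group $A$ forces local nilpotency if and only if $\Omega(A)$ has no cyclic or generalized quaternion subgroup of index at most $q$. For odd $q$ this means that $|\Omega(A)|\ge q^3$.
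\item Every nonabelian finite simple group other than $\Alt(5)$ forces local nilpotency.
\item So does every Frobenius group with elementary abelian kernel of order $q^2$ and complement of prime order dividing $q-1$.
\end{enumerate}
\end{corollary}

Thus Theorem \ref{old} extends to groups whose abelian subgroups are all $2$-generated, such as the nonabelian groups of order $q^3$ and exponent $q$, the group $PSL_2(7)$, and the Frobenius group of order $18$. For finite $G$ no restriction on $A$ is needed.

\begin{theorem}\label{finite}
The following conditions on a finite group $A$ are equivalent.
\begin{enumerate}
\item Every finite group $G$ on which $A$ acts coprimely with all $C_G(a)$, $a\in A^\#$, nilpotent is nilpotent.
\item $A$ is not of Frobenius type.
\end{enumerate}
\end{theorem}

In the profinite case our classification is incomplete in two respects. We do not treat insoluble groups whose abelian subgroups are all cyclic, such as $SL_2(7)$. For groups of odd order that fail (b), such as the Frobenius group of order $75$, we do not decide whether the Sylow $2$- and $3$-subgroups of $G$ are locally nilpotent.

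The passage from groups to Lie algebras and back follows \cite{as}. There, any two common eigenvectors of $A$ lie in one centralizer, so that Zelmanov's theorem applies directly. This fails in rank two. Instead, we show that an eigenvector which is not ad-nilpotent gives rise to a finite-dimensional non-nilpotent quotient (Proposition \ref{quotient}). That argument borrows from the rearrangement of commutators in \cite{kms} and from Razmyslov's construction of traces out of alternating identities \cite{raz}. A reduction to finite-dimensional quotients, under different hypotheses, also occurs in recent work of Peng and Yang \cite{py}; we do not use their results. Our proofs depend on the classification of finite simple groups.

\section{Preparatory work}

We use two standard facts about coprime action without further mention. First, the fixed points in a quotient by an invariant normal subgroup, ideal or submodule are the images of the fixed points. Second, by Brauer characters, the modules in the definitions of Frobenius complement and Frobenius type may be taken over any algebraically closed field of characteristic not dividing $|A|$. Note also that the abelian subgroups of a Frobenius complement are cyclic. Inducing modules shows that $K$ is a Frobenius complement as soon as $\Omega(K)$ is.

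Commutators are left-normed, and $\ad x$ is the map $v\mapsto[v,x]$. We need the following results on Lie algebras.

\begin{theorem}[Zelmanov \cite{zel}]\label{zel}
A Lie algebra with a polynomial identity is nilpotent if it has a finite generating set all commutators in which are ad-nilpotent.
\end{theorem}

\begin{theorem}[Bahturin--Zaicev \cite{bz}]\label{bz}
Let $a$ be an automorphism of a Lie algebra $L$, of finite order not divisible by the characteristic. If $C_L(a)$ satisfies a polynomial identity, so does $L$.
\end{theorem}

\begin{theorem}[Higman \cite{hig}]\label{hig}
For each prime $q$ there is a number $h(q)$ such that every $\mathbb Z/q\mathbb Z$-graded Lie algebra with trivial zero component is nilpotent of class at most $h(q)$.
\end{theorem}

\begin{lemma}[Khukhro--Shumyatsky \cite{ks}]\label{ks}
Let $H$ be a nilpotent subalgebra of a Lie algebra $L$, generated by a finite set all commutators in which are ad-nilpotent in $L$. Then $[L,H,\dots,H]=0$ if $H$ is repeated sufficiently often.
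\end{lemma}

For a pro-$p$ group $P$, let $L_p(P)$ be the subalgebra generated by the first component in the graded Lie algebra of the $p$-dimension series of $P$. The next lemma is \cite[Proposition 2.6]{as} together with \cite[Lemma 2.7]{as} applied to $C_P(a)$. Both rest on the work of Wilson and Zelmanov \cite{wz}.

\begin{lemma}\label{wz}
Let $a$ be a coprime automorphism of a pro-$p$ group $P$ with $C_P(a)$ locally nilpotent, and put $L=L_p(P)$. Then $L$ satisfies a multilinear identity, and each homogeneous element of $C_L(a)$ is ad-nilpotent in $C_L(a)$.
\end{lemma}

Groups of Frobenius type enter through the following lemma.

\begin{lemma}\label{weights}
Let $A=\Omega(A)$, and let $\Lambda$ and $W$ be finite-dimensional $A$-modules over fields, possibly different, of characteristics not dividing $|A|$. Suppose that $W=\bigoplus_{\lambda\in\Lambda}W_\lambda$, where $(W_\lambda)^a=W_{\lambda^a}$ and $W_\lambda\ne0$ for some $\lambda\ne0$. Assume that for every $a\in A$ of prime order $r$,
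$$\lambda+\lambda^a+\dots+\lambda^{a^{r-1}}=0$$
whenever $C_W(a)$ has nonzero projection on $W_\lambda$. Then $A$ is of Frobenius type.
\end{lemma}

\begin{proof}
Fix $\lambda\ne0$ with $W_\lambda\ne0$, and let $U$ be the span of its orbit. For $a$ of prime order $r$ put $\varepsilon_a=r^{-1}(1+a+\dots+a^{r-1})$. Let $\mu$ lie in the orbit. If $a$ fixes $\mu$, then $\mu\varepsilon_a=\mu$. Otherwise $C_W(a)$ projects onto $W_\mu$, so $\mu\varepsilon_a=0$. Hence $U$ is the direct sum of the joint eigenspaces of the idempotents $\varepsilon_a$, and $A$ permutes these eigenspaces.

Suppose that an element $a$ of prime order $r$ moves one of them, and take $u\ne0$ in it. Then $u\varepsilon_a$ has nonzero components in $r$ distinct eigenspaces, although $u\varepsilon_a\in\{0,u\}$. This is impossible, so $A=\Omega(A)$ stabilizes every joint eigenspace. As $\lambda$ generates $U$, there is only one. Thus each $\varepsilon_a$ acts on $U$ as $0$ or $1$.

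Let $K$ be the kernel of $U$. If $a\in K$ has prime order $r$, the displayed sum is $r\lambda\ne0$, so $C_{W_\lambda}(a)=0$. Hence $W_\lambda$ is a fixed-point-free $K$-module.
\end{proof}

The second construction below goes back, for $\Alt(4)$, to \cite{kms}.

\begin{proposition}\label{examples}
An exceptional group $A$ acts coprimely on some profinite $\{2,3\}'$-group $G$ which is not locally nilpotent, with $C_G(a)$ abelian for all $a\in A^\#$. If $A$ is of Frobenius type, $G$ can be taken finite.
\end{proposition}

\begin{proof}
Put $B=\Omega(A)$. It suffices to construct an action of $B$, of order prime to $|A|$, in which the elements of prime order have abelian centralizers. Indeed, the induced action of $A$ on the direct product of $|A:B|$ copies of $G$ then has the required properties.

Let $A$ be of Frobenius type, with kernel $K$. Choose distinct primes $p,r$ not dividing $6|A|$. Realize $U$ over a finite field of characteristic $r$, and call its additive group $Q$. Induce a finite fixed-point-free $K$-module of characteristic $p$ to $Q\rtimes B$, obtaining a module $V$. Then $Q$ acts faithfully on $V$, so $G=V\rtimes Q$ is not nilpotent. Since $K$ is normal in $Q\rtimes B$, it is fixed-point-free on $V$. If $a\in B$ has prime order, then $C_G(a)=Q$ for $a\in K$, and $C_G(a)\le V$ for $a\notin K$.

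Now let $B$ be $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$. Choose a prime $p\equiv1\pmod{120}$ not dividing $|A|$. The corresponding binary polyhedral group embeds in $SL_2(\mathbb Z_p)$, so $B$ acts by conjugation on the first congruence subgroup $G$. This pro-$p$ group has nonabelian free subgroups. The centralizers are abelian, because a nonscalar $2\times2$ matrix over a field has commutative centralizer.
\end{proof}

\begin{lemma}\label{periodic}
A finite soluble group $A$ whose abelian subgroups are all cyclic is of Frobenius type.
\end{lemma}

\begin{proof}
We may assume that $A=\Omega(A)$. The Sylow subgroups of $A$ are cyclic or generalized quaternion. So the Fitting subgroup $F$ is a Frobenius complement, and it suffices to show that $A/F$ is cyclic.

The group $A/F$ embeds in $\Out(O_2(F))\times\Out(O_{2'}(F))$. The second factor is abelian, and the first is a $2$-group or $\Sym(3)$. If $O_2(F)\ne1$, its involution is the only one in $A$. Then $A/F$ is generated by elements of odd order, and its image in the first factor has order $1$ or $3$. Hence $A/F$ is abelian in all cases. Its Sylow subgroups of odd order are cyclic. Its Sylow $2$-subgroup is generated by the images of the involutions of $A$, which are all conjugate, so it has order at most $2$.
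\end{proof}

\section{Lie algebras}

Let $L$ be a Lie algebra over an algebraically closed field $k$ of characteristic $p>0$, and let $D$ be a derivation of $L$. A \emph{monomial} in a finite set $X$ of letters is a commutator, with any bracketing, in which each letter occurs once. We view it as a multilinear map $L^X\to L$. It is a linear combination of left-normed monomials beginning with any prescribed letter.

The polynomial ring $k[t_x:x\in X]$ acts on multilinear maps $L^X\to L$, where $t_x$ applies $D$ to the argument $x$. Put $t_S=\sum_{x\in S}t_x$ for $S\subseteq X$. We shall use two rules, the second of which is the Leibniz rule.
\begin{enumerate}
\item[(R1)] If $u$ is a subcommutator of $w$ and $fu=0$, then $fw=0$.
\item[(R2)] If $w=v(z_1,\dots,z_n)$, where $z_i$ is a monomial in $S_i$, and $fv=0$, then $f(t_{S_1},\dots,t_{S_n})w=0$.
\end{enumerate}

Given a point $\theta\in k^X$, call $\theta_x$ the \emph{weight} of the letter $x$. The weight of a monomial is the sum of the weights of its letters. The \emph{rank} of $\theta$ is the dimension of the $\mathbb F_p$-span of the weights. A \emph{relation} at $\theta$ is an $\mathbb F_p$-linear form $\ell$ in the $t_x$ with $\ell(\theta)=0$. We say that a multilinear map $w$ \emph{vanishes at} $\theta$ if $fw=0$ for some polynomial $f$ with $f(\theta)\ne0$. The maps vanishing at $\theta$ form a submodule. By the Nullstellensatz, if $w$ vanishes at every point where a polynomial $g$ is nonzero, then a power of $g$ annihilates $w$.

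\begin{lemma}\label{key}
Let $a$ be an automorphism of $L$ with $a^q=1$, where $q\ne p$ is prime. Suppose that $D$ commutes with $a$, that $D(C_L(a))=0$, and that $f(D)\ne0$ for all nonzero $f\in k[s]$. Then there exist $c\ge1$, an element $\Delta$ of $R=k[t_{x_1},\dots,t_{x_c}]$ and a monic polynomial $F\in R[s]$ such that
\begin{enumerate}
\item no power of $\Delta$ annihilates $u=[x_1,\dots,x_c]$;
\item for every $m\ge1$ some power of $\Delta$ annihilates $F(t_{y_m})[u,y_1,\dots,y_m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. The choice of $c$.} The eigenspaces of $a$ form a $D$-invariant $\mathbb Z/q\mathbb Z$-grading of $L$. Let $n>h(q)$, and assign arbitrary degrees modulo $q$ to $x_1,\dots,x_n$. Apply Theorem \ref{hig} to the free Lie algebra on these letters modulo the ideal generated by its zero component. It shows that $[x_1,\dots,x_n]$ is a linear combination of monomials each having a subcommutator of degree zero. If that subcommutator involves the set of letters $S$, then $t_S$ annihilates the monomial on arguments of the assigned degrees. Consequently
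$$\Big(\prod_{S\ne\emptyset}t_S\Big)[x_1,\dots,x_n]=0$$
on all of $L^n$. So $[x_1,\dots,x_n]$ vanishes at every point of rank $n$. On the other hand, the monomial $x_1$ vanishes at no point. Let $c$ be the largest number such that $[x_1,\dots,x_c]$ fails to vanish at some point of rank $c$. Let $\Delta$ be the product of all nonzero $\mathbb F_p$-linear forms in $t_{x_1},\dots,t_{x_c}$. Then (1) holds.

\emph{Step 2. Every monomial vanishes at every point $\theta$ of rank greater than $c$.} Let $V$ be the $\mathbb F_p$-span of the weights. We show by induction on $j\le c+1$ that a monomial is a linear combination of monomials
$$[z_1,\dots,z_j,y_1,\dots,y_m]$$
with the following properties: the $z_i$ are monomials with $\mathbb F_p$-independent weights, the $y_i$ are letters, and the weights of the $z_i$ and $y_i$ together span $V$. For $j=1$, begin with a letter of nonzero weight.

Let $j\le c$, and let $V_0$ be the span of the weights of $z_1,\dots,z_j$. Let $y_i$ be the first letter whose weight is outside $V_0$, and move it to the left by the Jacobi identity. In each resulting term $z_j$ is followed by a commutator $z_{j+1}$ in $y_i$ and some of $y_1,\dots,y_{i-1}$. The weight of $z_{j+1}$ is congruent to that of $y_i$ modulo $V_0$, and the other absorbed letters have weights in $V_0$. This gives the induction step.

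Finally, $[z_1,\dots,z_{c+1}]$ vanishes at $\theta$ by (R2) and the choice of $c$, and (R1) applies.

\emph{Step 3. Put $n=2p^c$. There is a power $e$ of $p$ such that $\ell^ew$ vanishes at $\theta$ whenever $w$ is a monomial in at most $n+1$ letters, $\theta$ has rank $c$, and $\ell$ is a relation at $\theta$.} For any $c+1$ letters of $w$, let $\Phi$ be the product of all nonzero $\mathbb F_p$-linear forms in the corresponding variables. By Step 2 we have $\Phi^Nw=0$ for some $N$. Up to renaming letters there are only finitely many pairs $(w,\Phi)$, so one $N$ serves for all. Let $e\ge(p-1)N$ be a power of $p$.

Choose $c$ letters whose weights form a basis of the span of all weights. For any other letter $x$ there is a unique relation $\ell_x$ equal to $t_x$ minus a form in the chosen letters. Take $\Phi$ for $x$ and the chosen letters. The only factors of $\Phi$ that are zero at $\theta$ are the $p-1$ nonzero multiples of $\ell_x$. Hence $\ell_x^ew$ vanishes at $\theta$. The $\ell_x$ span the relations and the map $\ell\mapsto\ell^e$ is $\mathbb F_p$-linear, so the claim follows.

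\emph{Step 4. Let $w=[v,y_1,\dots,y_m]$, where $m\ge1$ and $v$ is a monomial in a set $Y$ of at most $n$ letters. Suppose that $\theta$ and its restriction to $Y$ both have rank $c$. If $\ell$ is a relation involving only $Y$ and $y_m$, then $\ell^ew$ vanishes at $\theta$.} The point is that $e$ does not depend on $m$. We use induction on $m$, the case $m=1$ being Step 3.

Let $m\ge2$ and $Y'=Y\cup\{y_1\}$. If $|Y'|\le n$, apply the induction hypothesis with $[v,y_1]$ in place of $v$. Otherwise $|Y'|=2p^c+1$, so three letters of $Y'$ have the same weight. Let $x$ be one of them, and write $[v,y_1]$ as a linear combination of left-normed monomials $v'=[x,y,\dots]$. It suffices to treat each $w'=[v',y_2,\dots,y_m]$.

Regard $[x,y]$ as a single letter. Then $v'$ becomes a monomial in $n$ letters. Their weights still have rank $c$, because a letter of weight $\theta_x$ remains. So there is a relation $\ell'$ in these $n$ letters and $y_m$ in which $t_{y_m}$ has the same coefficient as in $\ell$. By induction and (R2), $(\ell')^ew'$ vanishes at $\theta$. The difference $\ell-\ell'$ is a relation in the letters of $Y'$. By Step 3, applied to $v'$, and (R1), the map $(\ell-\ell')^ew'$ vanishes at $\theta$ too. Adding the two proves the claim.

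\emph{Step 5.} Put $F(s)=\prod_\ell(s-\ell)^e$, where $\ell$ runs over all $\mathbb F_p$-linear forms in $t_{x_1},\dots,t_{x_c}$. Let $w=[u,y_1,\dots,y_m]$, and let $\theta$ be a point with $\Delta(\theta)\ne0$. If its rank exceeds $c$, then $w$ vanishes at $\theta$ by Step 2. If its rank is $c$, then one of the forms $t_{y_m}-\ell$ is a relation, and $F(t_{y_m})w$ vanishes at $\theta$ by Step 4. The Nullstellensatz now gives (2).
\end{proof}

In what follows a \emph{graded} Lie algebra is one of the form $L=\bigoplus_{i\ge1}L_i$ generated by the finite-dimensional component $L_1$. Groups acting on it preserve the grading. Such an algebra is nilpotent exactly when it is finite-dimensional. Its \emph{tails} are the ideals $\gamma_n(L)=\bigoplus_{i\ge n}L_i$.

\begin{proposition}\label{quotient}
Let $L$ be a graded Lie algebra over $\mathbb F_p$ satisfying a multilinear identity. Let a noncyclic group $E$ of order $q^2$ act on $L$, where $q\ne p$ is prime. Suppose that for each $a\in E^\#$ every homogeneous element of $C_L(a)$ is ad-nilpotent in $C_L(a)$. If $L$ is not nilpotent, then for some field extension $K$ the algebra $L\otimes K$ has a finite-dimensional non-nilpotent quotient.
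\end{proposition}

\begin{proof}
By Theorem \ref{zel}, any finitely many homogeneous elements of $C_L(a)$ generate a nilpotent subalgebra $H$. By Lemma \ref{ks}, $H$ acts nilpotently on $C_L(a)$. Extend the scalars to $k=\overline{\mathbb F}_p$. Then every element of $C_L(a)$ is ad-nilpotent in $C_L(a)$.

Each tail is finitely generated as an ideal. So Zorn's lemma gives a maximal $E$-invariant graded ideal of infinite codimension. Factoring it out, we may assume that
\begin{equation}\label{ji}
\text{every nonzero $E$-invariant graded ideal of $L$ contains a tail.}
\end{equation}

The algebra $L$ is generated by finitely many common eigenvectors of $E$ in $L_1$. By Theorem \ref{zel}, some commutator $x$ in them is not ad-nilpotent. It is a homogeneous common eigenvector, so it is fixed by some $a\in E^\#$. For large $j$ the derivation $D=(\ad x)^{p^j}$ annihilates $C_L(a)$. It commutes with $a$, is homogeneous of positive degree, and is not nilpotent. In particular $f(D)\ne0$ for all nonzero $f\in k[s]$.

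We make the following observation. Let $K\supseteq k$ be a field, $f\in K[s]$ a monic polynomial and $M$ a tail. Then
\begin{equation}\label{codim}
\text{an ideal $J$ of $L\otimes K$ containing $f(D)M$ has finite codimension.}
\end{equation}
Indeed, the components of highest degree of the elements of $J$ span a graded ideal of the same codimension as $J$. This ideal contains $D^{\deg f}M$, which is a nonzero $E$-invariant graded subspace of $L$. Now \eqref{ji} applies.

Suppose first that some tail $M$ is abelian. Increasing $j$, we may assume that $D(L)\subseteq M$. Then $D$ acts on $M$ as an $L$-module endomorphism. Its kernel on $M$ is an $E$-invariant graded ideal. It contains no tail, since $D$ is not nilpotent, so it is zero. Therefore the ideal $J=(D-1)M$ contains no nonzero homogeneous element, and $J\ne M$. As $D$ acts as the identity on $M/J$, the algebra $L/J$ is not nilpotent. It is finite-dimensional by \eqref{codim}.

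Suppose now that no tail is abelian, and let $M$ be any tail. By \eqref{ji}, $[M,M]$ has finite codimension, so $M$ is finitely generated as an algebra. Also by \eqref{ji}, the centralizer of $M$ in $L$ is zero.

Take $c,R,\Delta,F,u$ from Lemma \ref{key}. Some minimal prime ideal $\mathfrak p$ over the annihilator of $u$ in $R$ does not contain $\Delta$. It is an associated prime of $Ru$, so it is the annihilator of some $u_0\in Ru$. The algebra $L$ acts on the multilinear maps $\varphi:L^c\to L$ by
$$[\varphi,y](v_1,\dots,v_c)=[\varphi(v_1,\dots,v_c),y],$$
and this action commutes with that of $R$. Let $N$ be the $R$-span of all $[u_0,y_1,\dots,y_m]$ with $m\ge0$ and $y_i\in L$. It is a module over $R/\mathfrak p$. Let $K$ be the field of fractions of $R/\mathfrak p$, and put $W=N\otimes_{R/\mathfrak p}K$. This is a module over $L\otimes K$; let $J$ be its annihilator.

Let $f\in K[s]$ be the image of $F$. Since $\Delta$ is invertible in $K$, part (2) of Lemma \ref{key} says that $f(D)L\subseteq J$. So $J$ has finite codimension by \eqref{codim}.

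If $(L\otimes K)/J$ is nilpotent, then some tail $M$ annihilates $W$. Let $y_1,\dots,y_l$ generate $M$ as an algebra. There is $g\in R\setminus\mathfrak p$ with $[gu_0,y_i]=0$ for all $i$. Thus all values of $gu_0$ centralize $M$, and so $gu_0=0$. This contradicts $g\notin\mathfrak p$.
\end{proof}

We turn to finite-dimensional algebras. In the next two statements $A=\Omega(A)$ is a finite group which is not exceptional. It acts on a finite-dimensional Lie algebra $L$ over an algebraically closed field $k$ of characteristic $p>0$ not dividing $|A|$, and all $C_L(a)$, $a\in A^\#$, are nilpotent.

\begin{lemma}\label{nil}
Let $H$ be an $A$-invariant subalgebra and $W$ an $A$-invariant $H$-submodule of $L$. If the image of $H$ in $\End W$ is a nilpotent Lie algebra, then $H$ acts nilpotently on $W$.
\end{lemma}

\begin{proof}
Let $\widehat H$ be the restricted Lie subalgebra of $\End W$ generated by the image of $H$. It is nilpotent, so its semisimple elements are central and form an $A$-invariant subspace $T$. Assume that the lemma fails. By Engel's theorem some element of $\widehat H$ is not a nilpotent operator, and a suitable $p^i$th power of it shows that $T\ne0$. Write $W=\bigoplus_{\lambda\in T^*}W_\lambda$ as a sum of weight spaces.

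Let $a\in A$ have prime order, and choose a basis of $H$ consisting of eigenvectors of $a$. The $p^i$th powers of their images span $\widehat H$. Such a power is an eigenvector with eigenvalue $1$ only if the basis element is fixed by $a$. So $C_{\widehat H}(a)$ is spanned by powers of images of elements of $C_H(a)$. Since $C_L(a)$ is nilpotent, $C_{\widehat H}(a)$ acts nilpotently on $C_W(a)$. Hence $C_T(a)$ annihilates $C_W(a)$.

Consequently, if $C_W(a)$ has nonzero projection on $W_\lambda$, then $\lambda$ is zero on $C_T(a)$. This means that the sum of the images of $\lambda$ under the elements of $\langle a\rangle$ is zero. By Lemma \ref{weights}, $A$ is of Frobenius type, a contradiction.
\end{proof}

\begin{proposition}\label{findim}
If $A$ satisfies {\rm(a)} or {\rm(b)} of Theorem \ref{main}, or if $p>3$, then $L$ is nilpotent.
\end{proposition}

\begin{proof}
Let $L$ be a counterexample of least dimension. Suppose that a minimal $A$-invariant ideal $V$ is proper. Then $V$ and $L/V$ are nilpotent, and $V$ is abelian by minimality. By Lemma \ref{nil}, $L$ acts nilpotently on $V$, so $L$ is nilpotent. Thus $L$ has no proper nonzero invariant ideal.

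A maximal proper $A$-invariant subalgebra is nilpotent, and so acts nilpotently on $L$ by Lemma \ref{nil}. It is therefore smaller than its normalizer, and hence is an ideal. It follows that
\begin{equation}\label{nosub}
\text{$L$ has no proper nonzero $A$-invariant subalgebra.}
\end{equation}

Being nonabelian, $L$ is the direct sum of the $A$-conjugates of a simple ideal. An element of prime order that moved this ideal would centralize a copy of it. As $A=\Omega(A)$, the algebra $L$ is simple. The action of $A$ is faithful, because the centralizers are nilpotent.

\emph{Case 1: $|A|$ is even.} Then $p\ne2$. Let $L=L_+\oplus L_-$ be the eigenspace decomposition for an involution of $A$. Since $L$ is perfect, $[L_-,L_+]=L_-\ne0$. So the nilpotent subalgebra $L_+$ has a nonzero weight $\alpha$ on $L$.

The generalized weight spaces $L^\beta$ are invariant under the involution, and $L_+\subseteq L^0$. Hence $L^\beta\subseteq L_-$ for $\beta\ne0$. As $[L_-,L_-]\subseteq L_+$, we get
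$$[L^{\pm\alpha},L^\beta\cap L_-]=0\qquad\text{unless }\beta=\mp\alpha.$$
It follows that $L^{-\alpha}+[L^\alpha,L^{-\alpha}]+L^\alpha$ is an ideal. Thus
$$L=L^{-\alpha}\oplus L_+\oplus L^\alpha,\qquad L_+=[L^\alpha,L^{-\alpha}],$$
and this is a $\mathbb Z$-grading with degrees $-1,0,1$.

If $W$ is an $L_+$-submodule of $L^\alpha$, the ideal generated by $W$ is $W+[W,L^{-\alpha}]+[W,L^{-\alpha},L^{-\alpha}]$. It meets $L^\alpha$ in $W$. So $L^\alpha$ is an irreducible $L_+$-module, and likewise $L^{-\alpha}$. Each nonzero linear functional $\varphi$ on $L_+/[L_+,L_+]$ gives a nonzero invariant pairing $\varphi([x,y])$ between these two modules. By Schur's lemma, $\dim L_+/[L_+,L_+]\le1$. As $L_+$ is nilpotent, $\dim L_+=1$, and then $\dim L^{\pm\alpha}=1$.

Thus $L\cong\mathfrak{sl}_2(k)$, and $A$ is a $p'$-subgroup of $PGL_2(k)$. By Dickson's theorem \cite[II.8.27]{hup}, $A$ is cyclic, dihedral, $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$. All these groups are exceptional, a contradiction.

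\emph{Case 2: $|A|$ is odd.} Then $A$ is soluble. Let $M$ be a minimal normal subgroup, of order $q^n$ with $q$ prime, chosen with $n\ne2$ if possible. By \eqref{nosub} we have $C_L(M)=0$. If $n=1$, this contradicts Theorem \ref{hig}. If $n\ge3$, any two common eigenvectors of $M$ lie in a single $C_L(a)$, as in \cite{as}. So all common eigenvectors are ad-nilpotent, and $L$ is nilpotent by Theorem \ref{zel}. Hence $n=2$, and by hypothesis $p>3$.

The elements $x$ with $(\ad x)^2=0$ form an $A$-invariant set, which is closed under commutation since $p>2$. Their span is a nilpotent subalgebra by Theorem \ref{zel}, so it is zero by \eqref{nosub}. By Premet's theorem \cite{pre1,pre2}, a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$ with no such nonzero element is classical. So $L$ is classical, and its automorphism group is the adjoint Chevalley group extended by the graph automorphisms \cite{ste}.

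Let $d$ be the dimension of the standard Cartan subalgebra of $L$. An element $a\in A^\#$ in the Chevalley group is semisimple, so it lies in a maximal torus. No root of this torus is trivial on $a$, since otherwise $C_L(a)$ would contain $\mathfrak{sl}_2$. Hence $\dim C_L(a)=d$.

The image of $A$ in the group of graph automorphisms is trivial, except that it may have order $3$ in type $D_4$. The noncyclic minimal normal subgroup $M$ therefore lies in the Chevalley group. As $C_L(M)=0$, the algebra $L$ is the direct sum of the centralizers of the $q+1$ subgroups of order $q$ in $M$. Thus
$$\dim L=(q+1)d.$$
This excludes type $D_4$, where $\dim L=28$ and $d=4$. So all of $A$ lies in the Chevalley group.

An irreducible subgroup of odd order in $GL_2(q)$ is abelian, so $A/C_A(M)$ is abelian. Choose $b\in A$ of prime order $r$ acting nontrivially on $M$. Then $C_M(b)$ is normal in $A$, and hence trivial. So $b$ permutes the nontrivial characters of $M$ in orbits of length $r$, and
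$$\dim L=r\dim C_L(b)=rd.$$
Therefore $r=q+1$, which is impossible as $q$ and $r$ are odd.
\end{proof}

\begin{proposition}\label{lie}
Let $A=\Omega(A)$ be a finite group which is not exceptional and has a noncyclic abelian subgroup. Let $p$ be a prime not dividing $|A|$. Suppose that $A$ satisfies {\rm(a)} or {\rm(b)}, or that $p>3$. Let $A$ act on a graded Lie algebra $L$ over $\mathbb F_p$. Assume that $L$ satisfies a multilinear identity and that, for each $a\in A^\#$, the homogeneous elements of $C_L(a)$ are ad-nilpotent in $C_L(a)$. Then $L$ is nilpotent. In particular, $L$ is nilpotent if all $C_L(a)$, $a\in A^\#$, are nilpotent.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{quotient}, $L\otimes K$ has a finite-dimensional non-nilpotent quotient for some field $K$, which we may take algebraically closed. Intersecting the $A$-conjugates of the kernel, we may assume that $A$ acts on this quotient. By Theorem \ref{zel} the algebras $C_L(a)\otimes K$ are locally nilpotent. So the centralizers in the quotient are nilpotent, contrary to Proposition \ref{findim}. The last assertion follows from Theorem \ref{bz} and linearization.
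\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{finite}]
By Proposition \ref{examples}, (1) implies (2). For the converse we may assume that $A=\Omega(A)$. Let $G$ be a counterexample of least order, and let $V$ be a minimal $A$-invariant normal subgroup.

If $V=G$, then $G$ is the direct product of the conjugates of a nonabelian simple group. An element of prime order moving a factor would centralize a copy of it, so $G$ is simple. The action of $A$ is faithful. By the classification, a coprime group of automorphisms of a finite simple group is cyclic (see \cite{gs}). So $A$ is of Frobenius type, a contradiction.

Thus $V$ and $G/V$ are nilpotent, and $V$ is a noncentral elementary abelian $p$-group. The group $G/C_G(V)$ is nontrivial and nilpotent. By minimality of $V$ it is a $p'$-group. Let $Q$ be a nontrivial characteristic elementary abelian subgroup of it. Decompose $W=V\otimes\overline{\mathbb F}_p$ into the eigenspaces $W_\lambda$, where $\lambda$ runs over the additively written character group of $Q$. Some $W_\lambda$ with $\lambda\ne0$ is nonzero.

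Let $a\in A$ have prime order. Since $C_G(a)$ is nilpotent, $C_Q(a)$ centralizes $C_V(a)$. If $C_W(a)$ has nonzero projection on $W_\lambda$, then $\lambda$ is trivial on $C_Q(a)$, and so the sum of its images under $\langle a\rangle$ is zero. Lemma \ref{weights} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses pass to $\Omega(A)$, so let $A=\Omega(A)$. Replacing $G$ by the closed subgroup generated by the orbits of a finite subset, we may assume that $G$ is topologically generated by $d$ elements. We must show that $G$ is nilpotent. By Theorem \ref{finite} it is pronilpotent, so it is the Cartesian product of its Sylow subgroups $G_p$.

We first show that each $P=G_p$ is nilpotent. By Lemma \ref{wz} and Proposition \ref{lie}, the algebra $L_p(P)$ is nilpotent. Hence $P$ is $p$-adic analytic \cite{laz}, and all its closed subgroups are topologically finitely generated \cite{lm}. In particular each $C_P(a)$, $a\in A^\#$, is nilpotent. Consider the graded Lie algebra
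$$\Gamma_p=\bigoplus_{i\ge1}\big(\gamma_i(P)/\gamma_{i+1}(P)\big)\otimes\mathbb F_p.$$
The class of $C_{\Gamma_p}(a)$ is at most that of $C_P(a)$. So $\Gamma_p$ is nilpotent by Proposition \ref{lie}. If its component of degree $m$ is zero, then $\gamma_m(P)=\gamma_{m+1}(P)$, and so $\gamma_m(P)=1$. Thus $P$ is nilpotent.

It remains to bound the class of $G_p$ for almost all $p$. Fix $a\in A^\#$. There is $n$ such that almost all $C_{G_p}(a)$ are $n$-Engel. Otherwise we could choose distinct primes $p_j$ and elements $x_j,y_j\in C_{G_{p_j}}(a)$ with $[x_j,y_j,\dots,y_j]\ne1$, where $y_j$ occurs $j$ times. Then $\prod x_j$ and $\prod y_j$ would generate a non-nilpotent subgroup of $C_G(a)$.

By Burns and Medvedev \cite{bm}, a finite $n$-Engel group has a normal subgroup of $n$-bounded exponent whose quotient has $n$-bounded class. Hence there is $s$ such that, for almost all $p$, every $C_{G_p}(a)$ with $a\in A^\#$ has class at most $s$.

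Let $\mathcal F$ be the free Lie algebra over $Z=\mathbb Z[1/|A|]$ on $d$ regular $A$-orbits of generators. Let $I$ be the ideal generated by all $\gamma_{s+1}(C_{\mathcal F}(a))$, $a\in A^\#$, and put $\mathcal L=\mathcal F/I$. The ideal $I$ is graded and $A$-invariant. Fix a prime $p_0>3$ not dividing $|A|$. By Proposition \ref{lie}, $\mathcal L/p_0\mathcal L$ is nilpotent. So $\mathcal L_m=p_0\mathcal L_m$ for some $m$. Being a finitely generated $Z$-module, $\mathcal L_m$ is then finite, and $\mathcal L_m=p\mathcal L_m$ for almost all $p$.

For almost all $p$ the algebra $\Gamma_p$ is a graded image of $\mathcal L/p\mathcal L$. Its component of degree $m$ is therefore zero, and $\gamma_m(G_p)=1$. The finitely many remaining Sylow subgroups are nilpotent, so $G$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Necessity is Proposition \ref{examples}. Let $A$ be non-exceptional. It has a noncyclic abelian subgroup, by hypothesis or by Lemma \ref{periodic}. It satisfies (b) if it is supersoluble, and (a) in the other cases. So Theorem \ref{main} applies.

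(2) We may assume that $A=\Omega(A)$. If $A$ has a cyclic or generalized quaternion subgroup of index at most $q$, it is of Frobenius type. Conversely, let $A$ be of Frobenius type, with module $U$. Passing to an irreducible constituent does not change which elements of prime order lie in the kernel, so we may take $U$ irreducible. An element of order $q$ that moved a block of imprimitivity would act nontrivially and have nonzero fixed vectors. So $U$ is primitive, and hence one-dimensional. Its kernel has index at most $q$. Being a Frobenius complement, the kernel is cyclic or generalized quaternion. For odd $q$, a group generated by elements of order $q$ has a cyclic subgroup of index at most $q$ exactly when its order is at most $q^2$. Now apply (1).

(3) A nonabelian finite simple group contains a four-group. If it were of Frobenius type, the kernel of $U$ would be trivial or the whole group. In either case the group would be a Frobenius complement, which is impossible. Apply (1).

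(4) Such a group $A=\Omega(A)$ is supersoluble. Let $E$ be its Frobenius kernel and let $b$ generate a complement. If $U$ is a module as in the definition of Frobenius type, then $[U,E]\ne0$, because $E$ is not a Frobenius complement. As $b$ permutes the nontrivial characters of $E$ freely, $[U,E]$ is a free $\langle b\rangle$-module. So $b$ acts nontrivially and has nonzero fixed vectors. Hence $A$ is not exceptional, and (1) applies.
\end{proof}

\end{document}
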